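\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\Oh}{\mathcal O}
\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}}{\end{proof}}

\title{The Time to Reach Individually Stable Coalition Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hedonic games describe how agents with preferences over groups split into coalitions. In the dynamics associated with individual stability, one agent at a time moves to a coalition that she prefers and whose members do not object. For $n$ agents with strict single-peaked preferences, Brandt, Bullinger, and Wilczynski proved that this process ends after $\Oh(n^3)$ steps in anonymous hedonic games and, under two further assumptions, after $\Oh(n^5)$ steps in hedonic diversity games. They asked for a bound in anonymous games with ties.

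We determine the worst-case running time in all three settings. In anonymous games with strict preferences it is $(\frac1{12}+o(1))\,n^2\ln n$. In diversity games, under the same assumptions as before, it is $(\frac14+o(1))\,n^2\ln n$. In anonymous games with ties it is $2^{\Theta(n)}$. All lower bounds hold when the agents start in singleton coalitions.
\end{abstract}

\section{Introduction}

People who form teams, clubs, or households often care mainly about the size of their group, or about the mix of people in it. Such situations are modeled by hedonic games~\cite{DG80}, and more specifically by \emph{anonymous hedonic games} (AHGs)~\cite{BJ02} and \emph{hedonic diversity games} (HDGs)~\cite{BEI19}. When newcomers need the approval of all present members, the appropriate solution concept is \emph{individual stability}: nobody can gain by moving to a coalition that would admit her. Individually stable partitions exist in AHGs with single-peaked preferences~\cite{BJ02} and in all HDGs~\cite{BE20}. To regard them as predictions, however, one would like to know that uncoordinated agents find them in reasonable time.

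The closest earlier work is by Brandt, Bullinger, and Wilczynski~\cite{BBW23}. They showed that every sequence of such deviations is finite in AHGs with single-peaked preferences, and that it has length $\Oh(n^3)$ if the preferences are also strict. They left the running time in the presence of ties as an open problem. For HDGs with strict single-peaked preferences, they obtained the bound $\Oh(n^5)$ by a reduction to AHGs. This bound assumes that the agents start alone and obey a mild rule called solitary homogeneity. They also showed that the dynamics in HDGs can cycle if any one of these four assumptions is dropped. To our knowledge, neither running time has been improved since.

Related dynamics have been analyzed in games with cardinal utilities~\cite{BBT24,ZB25} and in games whose coalitions must be connected in a graph~\cite{FGIM24}. For instance, Zech and Bullinger~\cite{ZB25} construct exponentially long sequences of contractual deviations in additively separable games. Alimi et al.~\cite{AHL26} prove polynomial convergence when all agents maximize, or all agents minimize, the fraction of their own type. These results do not cover agents with individual peaks.

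One special case of our question is classical. If everybody prefers larger coalitions, then the coalition sizes follow a chain in the dominance order on integer partitions. The longest such chains have length $\Theta(n^{3/2})$, as shown by Greene and Kleitman~\cite{GK86}. Ducoffe, Mazauric, and Chaintreau~\cite{DMC12} used this connection to find the exact convergence time of coloring games. With individual peaks, agents can overshoot their favorite size and come back, so the dynamics moves in both directions of the dominance order.

In this paper, we give matching upper and lower bounds for single-peaked preferences.
\begin{itemize}
\item In AHGs with strict preferences, the worst-case number of steps is $(\frac1{12}+o(1))\,n^2\ln n$ (Theorems~\ref{thm:AHGupper} and~\ref{thm:AHGlower}). The upper bound holds for every initial partition, and it only needs strictness to the right of each agent's peak.
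\item In AHGs with ties, the worst-case number of steps is $2^{\Theta(n)}$ (Theorem~\ref{thm:weak}). This answers the open problem from~\cite{BBW23}. Five indifference classes per agent suffice for the lower bound.
\item In HDGs, under the four assumptions from~\cite{BBW23}, the worst-case number of steps is $(\frac14+o(1))\,n^2\ln n$ (Theorems~\ref{thm:HDGupper} and~\ref{thm:HDGlower}).
\end{itemize}
We take two ingredients from~\cite{BBW23}. One is the strategy of first counting the moves to larger coalitions and then charging the other moves to them. The other is the description of the coalitions that can arise in HDGs. Our potential functions refine quantities familiar from the dominance order~\cite{GK86}. All proofs are self-contained.

\section{Preliminaries and Model}

There is a set $N$ of $n$ agents. A \emph{coalition} is a nonempty subset of $N$, and a \emph{partition} divides $N$ into disjoint coalitions. In the \emph{singleton partition}, every agent is alone. We write $[x,y]$ for the set of integers from $x$ to $y$, and $\ind{P}$ for the indicator of a statement $P$.

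\subsection{Classes of Hedonic Games}

Each agent $i$ has a weak order $\succsim_i$, with strict part $\succ_i$, over the coalitions containing her. We consider two classes of games.
\begin{itemize}
\item In an \emph{anonymous hedonic game}, only the size of a coalition matters. We view $\succsim_i$ as an order on $[1,n]$.
\item In a \emph{hedonic diversity game}, every agent is red or blue, and only the fraction of red agents matters. Equivalently, an agent only cares about her \emph{share}, which is the fraction of her coalition that has her own color. We view $\succsim_i$ as an order on shares, that is, on the fractions between $0$ and $1$ with denominator at most $n$.
\end{itemize}
An order on a set of numbers is \emph{strict} if it has no ties. It is \emph{single-peaked} if $x<y<z$ implies that $y\succsim_i x$ or $y\succsim_i z$. This is called natural single-peakedness in~\cite{BBW23}. The \emph{peak} $p_i$ is the largest most preferred number. Thus, a single-peaked order weakly increases up to $p_i$ and weakly decreases from $p_i$ on, and $p_i\succ_i x$ for all $x>p_i$. In an AHG, we call a single-peaked order \emph{right-strict} if $s\succ_i s+1$ whenever $p_i\le s<n$. Strict single-peaked orders are right-strict.

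\subsection{Dynamics of Individually Stable Deviations}

In an \emph{IS deviation}, or \emph{move}, one agent leaves her coalition and either joins another coalition or stays alone. She must strictly improve, and no member of the coalition she joins may become worse off. A partition without a possible move is \emph{individually stable}. An \emph{execution} is a finite sequence of consecutive moves, which we also call its steps.

In an AHG, the \emph{origin} $a$ of a move is the size of the mover's coalition before the move. Its \emph{destination} $b$ is the size of her coalition after the move. Clearly $a\ne b$. As in~\cite{BBW23}, we speak of an \emph{R-move} if $b>a$ and of an \emph{L-move} if $b<a$. Let $c_t$ denote the number of coalitions of size at least $t$ in the current partition. Then
\begin{equation}\label{eq:columns}
\text{a move changes } c_t \text{ by } \ind{b=t}-\ind{a=t}.
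\end{equation}
The \emph{rank} of an R-move with origin $a$ is the value $r$ of $c_a$ just before the move. Note that $ra\le n$.

The following lemma reduces the length of an execution to a sum of ranks. We state it in a form that also covers HDGs, where singletons will be treated as having infinite size.

\begin{lemma}\label{lem:charge}
Let $t_0\in\{1,2\}$. Consider a sequence of partitions of $N$ in which each step has an origin $a$ and a destination $b\neq a$ in $[t_0,n]\cup\{\infty\}$, such that \eqref{eq:columns} holds for all $t\in[t_0,n]$. Define R-moves, L-moves, and ranks as above. Suppose that, for each $t$, at most $n$ R-moves have origin $t$. Then the number of steps is at most $\Oh(n^2)$ plus the sum of the ranks of the R-moves with origin greater than $\sqrt n$.
\end{lemma}

\begin{proof}
Let $K=\lfloor\sqrt n\rfloor+1$, and define
\[
\omega(j,t)=\min\{j,K\}+\max\{K-t,0\},
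\qquad
\Psi=\sum_{t=t_0}^n\sum_{j=1}^{c_t}\omega(j,t).
\]
There are at most $n$ summands, each between $1$ and $2K$. Hence $0\le\Psi\le 2Kn$.

An L-move with infinite origin only adds a summand. An L-move with finite origin replaces $\omega(c_a,a)$ by $\omega(c_b+1,b)$. Here $b<a$ and $c_b+1>c_a$, so neither term of $\omega$ decreases. Since $a\,c_a\le n<K^2$, we have $a<K$ or $c_a<K$, so at least one term increases. Thus, every L-move raises $\Psi$ by at least $1$.

An R-move with origin $a$ and rank $r$ lowers $\Psi$ by at most $\omega(r,a)$. If $a>\sqrt n$, this is at most $r$. The other R-moves number at most $Kn$ and together lower $\Psi$ by at most $2K^2n$. The number of L-moves is therefore at most $2Kn+2K^2n=\Oh(n^2)$ plus the stated sum of ranks. Finally, there are at most $n^2$ R-moves.
\end{proof}

\section{Anonymous Hedonic Games}

Throughout this section, preferences are single-peaked. We call agent $i$ \emph{crowded} if her coalition has more than $p_i$ members. Three observations will be used repeatedly.
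\begin{itemize}
\item[(O1)] An agent who strictly prefers some smaller size to her current size is crowded.
\item[(O2)] If agent $i$ makes an R-move with origin $a$, then $a<p_i$, and so $a\succsim_i s$ for all $s\le a$.
\item[(O3)] An agent who is not crowded remains so until she moves, because she vetoes growth from $p_i$ to $p_i+1$.
\end{itemize}

We begin with the upper bound. Let
\[
M_t=c_1+\dots+c_t=\sum_C\min\{|C|,t\},
\]
where the sum is over the current coalitions. A move changes $M_t$ by $\ind{b\le t}-\ind{a\le t}$. So $M_t$ would never increase if there were no L-moves. We restore this monotonicity by adding a term for the agents who would like to return to a size of at most $t$. The resulting potentials show that the R-moves with origin $t$ contribute at most about $n^2/(2t)$ to the sum in Lemma~\ref{lem:charge}. A second argument shows that origins beyond $n^{2/3}$ are negligible.

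\begin{theorem}\label{thm:AHGupper}
In an AHG with right-strict single-peaked preferences, every execution from any initial partition has at most $\frac1{12}n^2\ln n+\Oh(n^2)$ steps.
\end{theorem}

\begin{proof}
Fix an execution. For $t\in[1,n]$, call an agent a \emph{$t$-debtor} if her coalition has size greater than $t$ and she strictly prefers some size in $[1,t]$ to her current size. Debtors are crowded by (O1). Let $D_t$ be the current set of $t$-debtors, and let $U$ be the set of agents who have not moved yet. Define
\[
\Phi_t=\sum_C\min\{|C|,\,t+|C\cap D_t|\}
\qquad\text{and}\qquad
\Lambda_t=M_t+|D_t\cup U|.
\]

\begin{claim}\label{cl:monotone}
Neither $\Phi_t$ nor $\Lambda_t$ ever increases. Both strictly decrease in every R-move with origin $t$.
\end{claim}

\begin{claimproof}
Consider a move of agent $i$ with origin $a$ and destination $b$. Let $\delta$ and $\delta'$ indicate whether $i$ is a $t$-debtor before and after the move, respectively. Set
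\[
\gamma=\ind{a\le t}+\delta
\qquad\text{and}\qquad
\gamma'=\ind{b\le t}+\delta'.
\]
Both numbers lie in $\{0,1\}$. If $\gamma'=1$, then some $s\le t$ satisfies $s\succsim_i b\succ_i a$, and so $\gamma=1$. In an R-move with origin $t$, (O2) gives $b\succ_i t\succsim_i s$ for all $s\le t$, and so $\gamma=1$ and $\gamma'=0$. Hence,
\begin{equation}\label{eq:gamma}
\gamma'\le\gamma,\text{ with strict inequality for an R-move with origin }t.
\end{equation}

Next, we show that no other agent becomes a $t$-debtor. An agent $j$ who welcomes $i$ satisfies $b\succsim_j b-1$. By right-strictness, $b\le p_j$, so she is a debtor neither before nor after the move. Now suppose that an agent $j$ whom $i$ leaves behind is a $t$-debtor afterwards. Then $s\succ_j a-1$ for some $s\le t<a-1$. Single-peakedness gives $a-1\succsim_j a$, so she was a $t$-debtor already.

As $U$ only shrinks and does not contain $i$ after the move, the change of $\Lambda_t$ is at most $\gamma'-\gamma$. In $\Phi_t$, the term of the joined coalition changes from $\min\{b-1,t\}$ to $\min\{b,t+\delta'\}$, which is an increase of $\gamma'$. If the abandoned coalition contained $d$ many $t$-debtors, then its term changes from $\min\{a,t+d\}$ to at most $\min\{a-1,t+d-\delta\}$, which is a decrease of at least $\gamma$. The claim follows from \eqref{eq:gamma}.
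\end{claimproof}

The first potential counts R-moves by their origin.

\begin{claim}\label{cl:origin}
At most $n$ R-moves have origin $t$, and their ranks sum to at most $n(n+1)/(2t)$.
\end{claim}

\begin{claimproof}
Just before an R-move with origin $t$ and rank $r$, we have $tr\le M_t\le\Phi_t\le n$. By Claim~\ref{cl:monotone}, the values of $\Phi_t$ at these moments are distinct integers in $[1,n]$.
\end{claimproof}

The second potential counts R-moves by their rank.

\begin{claim}\label{cl:rank}
At most $(4n+1)(r+1)$ R-moves have rank $r$.
\end{claim}

\begin{claimproof}
A coalition contains at most one crowded agent outside $U$. Indeed, if two of its members have moved, then the one whose latest move came first has approved the arrival of the other. By right-strictness, she was not crowded right after that arrival, and by (O3) she is still not crowded. Since $t$-debtors lie in coalitions of size at least $t+1$, we get $|D_t\setminus U|\le c_{t+1}$. Consequently,
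\begin{equation}\label{eq:sandwich}
M_t+|U|\le\Lambda_t\le M_{t+1}+|U|.
\end{equation}

To an R-move with rank $r$ and origin $a$, assign the integer point $(X_{r-1},X_r)$, where $X_\rho=\Lambda_a-\rho a$ is evaluated just before the move. Both coordinates lie in $[0,2n]$, since $ra\le M_a\le\Lambda_a\le 2n$. The point determines $a=X_{r-1}-X_r$ and then $\Lambda_a$. By Claim~\ref{cl:monotone}, distinct moves therefore receive distinct points.

Take two such moves. Let unprimed symbols refer to the earlier move and the moment just before it, and let primed symbols refer to the later move. Before the earlier move, some coalition has size exactly $a$. So $c_s\ge r$ for $s\le a$ and $c_s\le r-1$ for $s>a$. For both $\rho\in\{r-1,r\}$, the function $s\mapsto M_s-\rho s$ is thus maximal at $s=a$. By Claim~\ref{cl:monotone} and \eqref{eq:sandwich},
\begin{align*}
X'_\rho=\Lambda'_{a'}-\rho a'
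&\le\Lambda_{a'}-\rho a'
\le M_{a'+1}-\rho(a'+1)+|U|+\rho\\
&\le M_a-\rho a+|U|+\rho
\le X_\rho+r.
\end{align*}
If the two points have the same coordinate sum, these two inequalities yield $|X'_r-X_r|\le r$. Hence, each of the $4n+1$ possible sums is attained by at most $r+1$ points.
\end{claimproof}

By Claim~\ref{cl:origin}, we may apply Lemma~\ref{lem:charge}. An R-move with origin greater than $n^{2/3}$ has rank less than $n^{1/3}$. Therefore, the number of steps is at most
\[
\Oh(n^2)+\sum_{\sqrt n<t\le n^{2/3}}\frac{n(n+1)}{2t}
+\sum_{1\le r<n^{1/3}}r(r+1)(4n+1)
=\frac1{12}n^2\ln n+\Oh(n^2).\qedhere
\]
\end{proof}

The constant $\frac1{12}$ is best possible. To see this, we gradually merge many coalitions of almost equal size into fewer and larger ones. The transfer of a single agent is broken into many increments by one. Each increment is carried out by an auxiliary agent, who first overshoots her peak and then visits almost all of the large coalitions on her way back.

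\begin{theorem}\label{thm:AHGlower}
There are AHGs with $n$ agents and strict single-peaked preferences in which some execution from the singleton partition has at least $(\frac1{12}-o(1))\,n^2\ln n$ steps.
\end{theorem}

\begin{proof}
Let $n$ be sufficiently large, and set
\[
\ell=\lceil\ln n\rceil,\qquad w=\lceil n^{1/3}\rceil,\qquad
m^-=w\ell,\qquad m^+=\lfloor\sqrt n/\ell\rfloor.
\]
Let $h_j=\lceil\sqrt n\rceil+jw$, and let $q$ be the least index with $h_q\ge n/m^-$. Then $\sum_{j=1}^q h_j=\Oh(h_q^2/w)=\Oh(n/\ell^2)$. In particular,
\begin{equation}\label{eq:heights}
\sum_{j=1}^q h_j=o(n),\qquad
\min_{1\le j\le q}(h_j-h_{j-1})\to\infty,\qquad
\max_{1\le j\le q}\frac{h_j}{h_{j-1}}\to1.
\end{equation}

\paragraph{The game.}
For each $j\in[1,q]$ and each $t$ with $h_{j-1}<t<h_j$, there is a \emph{filler} $f_t$ with preferences
\[
f_t:\quad h_j\succ h_j-1\succ\dots\succ t+1
\;\succ\; h_j+1\succ h_j+2\succ\dots\succ n
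\;\succ\; t\succ t-1\succ\dots\succ1.
\]
All other agents are \emph{climbers}, who strictly prefer larger sizes. These orders are strict and single-peaked.

\emph{Tower} $j$ is a coalition made of a \emph{core} of $h_{j-1}$ climbers and the fillers $f_t$ with $h_{j-1}<t<h_j$. It has size $h_j-1$. By \eqref{eq:heights}, there remain $n'=(1-o(1))n$ climbers. They form a family of coalitions that we call the \emph{ladder}, and each of these coalitions is a \emph{rung}.

A ladder with $m$ rungs is \emph{balanced} if the sizes of its rungs are distinct and differ by at most $m$. Removing the smallest rung preserves this property. Moreover, one more climber can always be added in a way that preserves it. If the sizes are consecutive, add her to the largest rung. Otherwise, exactly one value $g$ between the extreme sizes is missing, and we add her to the rung of size $g-1$.

Since $(m^+)^2=o(n)$, there is a balanced ladder with $m^++1$ rungs and $n'$ climbers: take the sizes $1,\dots,m^++1$ and add the other climbers as just described. Starting from the singleton partition, we build each rung and each core by letting climbers join one at a time. Then the fillers enter their towers in increasing order of index, so that $f_t$ arrives at size $t$. All of these are IS deviations.

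\paragraph{Passing through a tower.}
Suppose that the ladder is balanced and has $m\ge m^-$ rungs, all larger than $h_j$. Let $z$ be a climber in a coalition of size at most $h_{j-1}$. A \emph{pass} of $z$ through tower $j$ has three stages.
\begin{enumerate}
\item The fillers of the tower leave in decreasing order of index, so that $f_t$ leaves at size $t$. Each of them visits all rungs that contain no other filler, from the largest to the smallest, and waits in the last one. She prefers all sizes above $h_j$ to $t$, and among these she prefers smaller ones. Climbers always consent. As the tower has fewer than $w$ fillers, each makes at least $m-w$ moves.
\item Agent $z$ joins the core, which improves her size to $h_{j-1}+1$.
\item The fillers return in increasing order of index. Now $f_t$ arrives at size $t+1$, which she prefers to every size above $h_j$. Everybody in the tower has a peak of at least $h_j$ and consents.
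\end{enumerate}
Afterwards, the ladder is as before and $z$ is in a coalition of size $h_j$. Once she leaves, the tower is as before, too.

\paragraph{The execution.}
We perform one round for each $m=m^+,m^+-1,\dots,m^-$. Round $m$ starts with a balanced ladder of $m+1$ rungs. Let $S$ be the smallest rung and let $\sigma$ be its size. From now on, we no longer count $S$ as part of the ladder. Each earlier round will have cost the ladder exactly one climber, so
\[
\frac{n'-m^+}{m+1}-(m+1)\le\sigma\le\frac nm\le h_q.
\]
Hence $\sigma=(1-o(1))n/m$ and $h_0=o(\sigma)$. Here and below, the error terms are uniform in $m$. Let $J\le q$ be the largest index with $h_J\le\sigma$. By \eqref{eq:heights}, we have $h_J=(1-o(1))\sigma$.

For $a=\sigma,\sigma-1,\dots,2$, choose a climber $z$ in $S$, whose size is then $a$. She passes through all towers $j\le J$ with $h_{j-1}\ge a$, in increasing order. This is possible because all $m$ rungs are larger than $\sigma$. She then joins a rung such that the ladder stays balanced, which is again an improvement. The last member of $S$ stays alone from then on.

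In this round, tower $j\le J$ is passed $h_{j-1}-1$ times. By \eqref{eq:heights}, the total number of trips of a filler down the ladder is
\begin{equation}\label{eq:trips}
\sum_{j=1}^J(h_{j-1}-1)(h_j-h_{j-1}-1)
=(1-o(1))\sum_{j=1}^J\frac{h_j^2-h_{j-1}^2}{2}
=(1-o(1))\frac{n^2}{2m^2}.
\end{equation}
Each trip has at least $m-w=(1-o(1))m$ moves. So the length of the execution is at least
\[
(1-o(1))\sum_{m=m^-}^{m^+}\frac{n^2}{2m}
=(1-o(1))\frac{n^2}{2}\ln\frac{m^+}{m^-}
=\Big(\frac1{12}-o(1)\Big)n^2\ln n.\qedhere
\]
\end{proof}

We now drop right-strictness. A crowded agent may then be indifferent to newcomers. She can enlarge a coalition temporarily, attract others to it, and leave them behind at a size that they dislike. They are then willing to repeat their earlier moves. A constant number of such agents can reset arbitrarily many others, and this allows us to simulate a binary counter with a constant number of agents per digit.

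\begin{theorem}\label{thm:weak}
In an AHG with single-peaked preferences, every execution has at most $2n^2\,2^{n/2}$ steps. For every $n\ge126$, there is such a game with $n$ agents, each having at most five indifference classes, in which some execution from the singleton partition has at least $2^{\lfloor(n-16)/110\rfloor}$ steps.
\end{theorem}

\begin{proof}
For the upper bound, split the moves of each agent into \emph{runs}, starting a new run at each of her R-moves. At most $n$ runs do not start with an R-move.

Consider two consecutive moves of a run. The second is an L-move, so the agent is crowded just before it. By (O3), she has been crowded ever since the first move. During this time, departures have not harmed her, and arrivals needed her consent. Hence, the destinations within a run are strictly improving and, in particular, distinct. If the run starts with an R-move with origin $a$, then all of its destinations exceed $a$ by (O2).

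Let $R_t$ be the number of R-moves with origin $t$. We have shown that at most $n+\sum_{a<t}R_a$ moves have destination $t$. Since $0\le c_t\le n$, Equation~\eqref{eq:columns} gives $R_t\le 2n+\sum_{a<t}R_a$. By induction, $2n+\sum_{a\le t}R_a\le 2n\,2^t$. An R-move with origin $a$ needs two coalitions of size at least $a$, so $a\le n/2$. Thus, there are at most $2n\,2^{n/2}$ runs, each with at most $n$ moves.

\paragraph{The game.}
For the lower bound, let $k=\lfloor(n-16)/110\rfloor$, $Q=11k+1$, and $H=Q+3$. Define the intervals
\[
I_S=[H+1,H+4Q]\qquad\text{and}\qquad I_F=[H+4Q+1,n].
\]
For every index $t\in[2,Q]$, there are three \emph{bricks} $x_t^1,x_t^2,y_t$ and one \emph{jack} $z_t$. All other agents are \emph{dummies}. The preferences are as follows, where each set is one indifference class.
\[
\begin{array}{rl}
x_t^1,x_t^2,y_t:&[t+2,H]\succ I_S\succ\{t,t+1\}\succ I_F\succ[1,t-1]\\[2pt]
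z_t:&\{t+1\}\succ[t+2,H]\succ I_S\cup I_F\succ[1,t]\\[2pt]
\text{dummies}:&[2,n]\succ\{1\}
\end{array}
\]
In each row, the union of any number of top classes is an interval. So the preferences are single-peaked.

The dummies first form four coalitions and then never move again. The two \emph{towers} $A$ and $B$ have one dummy each. The \emph{spent store} $S$ has $H+1$ dummies. The \emph{fresh store} $F$ has all remaining dummies, of which there are at least $H+4Q+1$ because $n\ge 10Q+6$. As there are only $4(Q-1)$ bricks and jacks, we always have $|S|\in I_S$ and $|F|\in I_F$. Consequently, nobody ever objects to an arrival in a store. The towers will never exceed size $H$, so their dummies and bricks never object either. We only need to check the consent of jacks in towers.

Call a partition \emph{regular with heights} $(\alpha,\beta)$ if the following conditions hold.
\begin{itemize}
\item Tower $A$ consists of its dummy and exactly one of $x_t^1,x_t^2$ for each $t\in[2,\alpha]$.
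\item Tower $B$ consists of its dummy and $y_2,\dots,y_\beta$.
\item All other bricks are in stores, and all jacks are in $F$.
\end{itemize}
Then $|A|=\alpha$ and $|B|=\beta$. A tower of height $t\ge2$ can be \emph{lowered} by moving its brick of index $t$ to $S$. Tower $A$ can be \emph{raised} by a brick $x^e_{\alpha+1}$, where $e\in\{1,2\}$, provided that this brick is in $F$. Both are IS deviations. The jacks provide two further operations.

\begin{claim}\label{cl:lift}
Consider a regular partition with heights $4\le\alpha<\beta<Q$. Each of the following can be achieved by an execution.
\begin{itemize}
\item[(a)] For a given $e\in\{1,2\}$, all bricks $x_t^e$ with $t\ge\beta+2$ end in $F$, and the partition is regular with heights $(\alpha-3,\beta)$.
\item[(b)] All bricks $y_t$ with $t\ge\beta+1$ end in $B$, and the partition is regular with heights $(\alpha-3,Q)$.
\end{itemize}
In both cases, the only other bricks that move are the three top bricks of $A$.
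\end{claim}

\begin{claimproof}
First, the jacks $z_\alpha,z_{\alpha-1},z_{\alpha-2}$ move from $F$ to $B$. Since $\beta+1\ge\alpha+2$, they are indifferent among all sizes in $[\beta+1,H]$ and prefer these to $I_F$. So these moves are improving, and the three jacks consent to all arrivals in $B$.

Second, the bricks named in (a) or (b) join $B$ in increasing order of index. The brick of index $t$ arrives at size $t+2$ in case (a) and at size $t+3$ in case (b). Both sizes lie in her best class $[t+2,H]$, so she improves regardless of the store she comes from.

Third, we do the following for $t=\alpha,\alpha-1,\alpha-2$. Jack $z_t$ moves from $B$ to $A$, where she attains her peak $t+1$. The brick of index $t$ in $A$ now has size $t+1$ and moves to $S$. This leaves $z_t$ with size $t$, and she moves to $F$.

In case (b), we are done. In case (a), tower $B$ now has size $Q-1$. The bricks $x_Q^e,\dots,x_{\beta+2}^e$ move to $F$ in this order. Each $x_t^e$ leaves at size $t-1$, which is in her worst class.
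\end{claimproof}

\paragraph{The counter.}
For $j\in[0,k]$, let $g_j=11j+1$. A partition is \emph{$j$-ready} if it is regular with heights $(g_j,Q)$ and all bricks $x_t^1,x_t^2$ with $t>g_j$ are in $F$.

\begin{claim}\label{cl:counter}
From every $j$-ready partition, there is an execution with at least $2^{k-j}-1$ steps that ends in a regular partition with heights $(g_j,Q)$ and moves none of the bricks $x_t^1,x_t^2$ with $t\le g_j$.
\end{claim}

\begin{claimproof}
We use downward induction on $j$. For $j=k$, take the empty execution. For $j<k$, write $g=g_{j+1}$ and perform the following steps, first for $e=1$ and then for $e=2$.
\begin{enumerate}
\item Raise $A$ to height $g$ with the bricks $x_t^e$, $g_j<t\le g$. The partition is now $(j+1)$-ready.
\item Run the execution given by the induction hypothesis.
\item Lower $A$ to height $g-2$ and $B$ to height $g-1$.
\item Apply Claim~\ref{cl:lift}(a) twice, to bring all bricks $x_t^1,x_t^2$ with $t>g$ to $F$. The heights are now $(g-8,g-1)$, where $g-8\ge4$.
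\item Apply Claim~\ref{cl:lift}(b). The heights are now $(g-11,Q)=(g_j,Q)$.
\end{enumerate}
The first iteration does not move the bricks $x_t^2$ with $g_j<t\le g$, and it leaves all bricks $x_t^1,x_t^2$ with $t>g$ in $F$. Hence, Step~1 is valid in the second iteration as well. No brick $x_t^1$ or $x_t^2$ with $t\le g_j$ moves, and each iteration has at least $2^{k-j-1}$ moves.
\end{claimproof}

It remains to reach a $0$-ready partition from the singleton partition. After the dummies have formed the stores, the jacks and the bricks $x_t^1,x_t^2$ join $F$. Then $y_2,\dots,y_Q$ join $B$ in this order. Each of these moves takes the mover out of her worst class. Together with Claim~\ref{cl:counter}, we obtain at least $2^k$ steps.
\end{proof}

\section{Hedonic Diversity Games}

We turn to HDGs. Following~\cite{BBW23}, a move satisfies \emph{solitary homogeneity} if the mover ends up either alone or in a coalition that contains both colors. Instead of reducing to AHGs, we adapt our potentials directly. The main difference is that being alone gives the largest possible share. A singleton therefore behaves like a coalition of infinite size that is always available.

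\begin{theorem}\label{thm:HDGupper}
In an HDG with strict single-peaked preferences, every execution that starts from the singleton partition and satisfies solitary homogeneity has at most $\frac14n^2\ln n+\Oh(n^2)$ steps.
\end{theorem}

\begin{proof}
A \emph{pair} is a coalition of one red and one blue agent. A \emph{star} is a coalition of size $s\ge3$ in which one agent, the \emph{center}, is the only member of her color and strictly prefers share $\frac1s$ to share $\frac1{s-1}$. The next claim is due to~\cite[Section~4]{BBW23}, and we include a short proof.

\begin{claim}\label{cl:stars}
At all times, every coalition is a singleton, a pair, or a star. An agent is not a center immediately before or after her own move.
\end{claim}

\begin{claimproof}
We argue by induction along the execution. By single-peakedness, the center of a star of size $s$ strictly prefers $\frac1s$ to every share of at least $\frac1{s-1}$. Since $\frac2{s+1}\ge\frac1{s-1}$, she rejects newcomers of her own color. So a mover can only become a singleton, join a singleton of the other color, join a pair, or join a star as a member of its majority. In each case, her share is at least $\frac12$. Therefore, she does not become a center, and no center wants to move.

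When a pair or a star is joined, the required preference of the center follows from her consent and strictness. When a star of size $3$ is left, a pair remains. When a star of size $s\ge4$ is left, strict single-peakedness turns the center's preference $\frac1s\succ\frac1{s-1}$ into $\frac1{s-1}\succ\frac1{s-2}$, so a star remains.
\end{claimproof}

The \emph{position} of an agent who is not a center is $\infty$ if she is alone, and the size of her coalition otherwise. A finite position $s$ corresponds to share $\frac{s-1}s$, and position $\infty$ to share $1$. Hence, preferences over the positions $2<3<\dots<n<\infty$ are strict and single-peaked. Define the origin $a$ and the destination $b$ of a move as the positions of the mover before and after it. Then \eqref{eq:columns} holds for all $t\in[2,n]$.

Fix $t\in[2,n]$. A \emph{$t$-debtor} is now an agent who is not a center, has a position greater than $t$, and strictly prefers some position in $[2,t]$ to her own. Let $D_t$ be the set of $t$-debtors, and define
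\[
\Phi_t=c_2+\sum_{s=2}^t c_s+|D_t|.
\]
Initially $\Phi_t\le n$, and at all times $\Phi_t\ge t\,c_t$.

\begin{claim}\label{cl:HDGmonotone}
The potential $\Phi_t$ never increases, and it strictly decreases in every R-move with origin $t$.
\end{claim}

\begin{claimproof}
Define $\gamma$ and $\gamma'$ as in Claim~\ref{cl:monotone}. The proof of \eqref{eq:gamma} only uses the single-peaked preferences of the mover, so it applies to positions. By \eqref{eq:columns}, the change of $\Phi_t$ is
\[
\gamma'-\gamma+\ind{b=2}-\ind{a=2}+\Delta,
\]
where $\Delta$ is the change in the number of $t$-debtors other than the mover. It suffices to show that $\Delta\le\ind{a=2}-\ind{b=2}$.

Consider the joined coalition, if there is one. If $b=2$, the welcoming agent was alone and prefers position $2$ to $\infty$. She was a $t$-debtor and ceases to be one. If $3\le b<\infty$, every welcoming agent other than the center prefers position $b$ to $b-1$, and hence to all smaller positions. So no welcoming agent is a debtor afterwards.

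Consider the agents left behind, if there are any. If $a=2$, there is one such agent, so at most one new debtor arises. If $a=3$, both remaining agents have position $2\le t$ and are not debtors. If $4\le a<\infty$, the center remains a center. Any other member who prefers some position $s\le t<a-1$ to $a-1$ also prefers it to $a$, and so was a $t$-debtor already.
\end{claimproof}

Thus, the values of $\Phi_t$ just before the R-moves with origin $t$ are distinct integers in $[1,n]$. As in Claim~\ref{cl:origin}, there are at most $n$ such moves, and their ranks sum to at most $n(n+1)/(2t)$. By Lemma~\ref{lem:charge} with $t_0=2$, the number of steps is at most
\[
\Oh(n^2)+\sum_{\sqrt n<t\le n}\frac{n(n+1)}{2t}=\frac14n^2\ln n+\Oh(n^2).\qedhere
\]
\end{proof}

This constant is three times the one for AHGs, and it is again best possible. In Theorem~\ref{thm:AHGlower}, every waiting filler occupied a rung, which forced us to stop at roughly $n^{1/3}$ rungs. In an HDG, the fillers can wait alone.

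\begin{theorem}\label{thm:HDGlower}
There are HDGs with $n$ agents and strict single-peaked preferences in which some execution from the singleton partition satisfies solitary homogeneity and has at least $(\frac14-o(1))\,n^2\ln n$ steps.
\end{theorem}

\begin{proof}
We modify the construction for Theorem~\ref{thm:AHGlower}. Keep $\ell$, $m^+$, and $h_0$, but set
\[
m^-=\ell^2\qquad\text{and}\qquad h_j=\lceil(1+1/\ell)\,h_{j-1}\rceil.
\]
Again, let $q$ be the least index with $h_q\ge n/m^-$. Then $\sum_{j=1}^q h_j\le(\ell+1)h_q=\Oh(n/\ell)$, and \eqref{eq:heights} holds.

In every core and every initial rung, replace one climber by a blue agent who strictly prefers smaller shares. She never moves, and she welcomes every red agent. All other agents are red. Their preferences over positions, that is, over the shares $\frac12,\frac23,\dots,\frac{n-1}n,1$, are
\[
\begin{array}{rl}
\text{climbers}:&n\succ n-1\succ\dots\succ2\succ\infty,\\[2pt]
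f_t:&h_j\succ\dots\succ t+1\;\succ\;h_j+1\succ\dots\succ n\;\succ\;\infty\;\succ\;t\succ\dots\succ2,
\end{array}
\]
where $h_{j-1}<t<h_j$. These orders are strict and single-peaked, and they extend to strict single-peaked orders on all shares. Indeed, take a utility representation, interpolate linearly, and let it decrease strictly as the share falls below $\frac12$. Ties then only occur between opposite sides of the peak and can be broken arbitrarily.

From the singleton partition, the red climbers build the cores and rungs by joining the respective blue agents. The fillers stay alone between passes. A pass of a red climber $z$ through tower $j$ now works as follows.
\begin{enumerate}
\item Agent $z$ joins the core and obtains position $h_{j-1}+1$.
\item In increasing order of index, each filler $f_t$ of the tower visits all $m$ rungs, from the largest to the smallest, and then joins the tower at position $t+1$. Afterwards, $z$ has position $h_j$.
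\item As soon as $z$ has moved on, the fillers leave in decreasing order of index and become singletons. Each $f_t$ leaves at position $t$, to which she prefers $\infty$.
\end{enumerate}
All moves are improving, and consent holds as before. Every mover ends up alone or with a blue agent, so solitary homogeneity is satisfied.

The rounds are unchanged, with the blue agent being the one who stays behind in the dismantled rung. The estimates leading to \eqref{eq:trips} remain valid, and every trip now has at least $m$ moves. So the length of the execution is at least
\[
(1-o(1))\frac{n^2}2\ln\frac{m^+}{m^-}=\Big(\frac14-o(1)\Big)n^2\ln n.\qedhere
\]
\end{proof}

\section{Conclusion}

We have determined how long the dynamics of IS deviations can run in single-peaked AHGs and, under the known conditions for convergence, in HDGs. Table~\ref{tab:results} compares our bounds with the earlier ones. For strict preferences, they are tight including the leading constant. For AHGs, they also locate the source of slow convergence. Ties to the left of the peak, at the top, or across the peak leave the asymptotic worst case unchanged, whereas ties among sizes to the right of the peak make it exponential.

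\begin{table}[ht]
\centering
\caption{Worst-case number of IS deviations under single-peaked preferences. The row for HDGs assumes solitary homogeneity and the singleton partition as the initial state.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
Class & Known from~\cite{BBW23} & This paper & Theorems\\
\midrule
AHGs, strict & $\Oh(n^3)$ & $(\frac1{12}+o(1))\,n^2\ln n$ & \ref{thm:AHGupper}, \ref{thm:AHGlower}\\[3pt]
AHGs, right-strict & finite & $(\frac1{12}+o(1))\,n^2\ln n$ & \ref{thm:AHGupper}, \ref{thm:AHGlower}\\[3pt]
AHGs, arbitrary ties & finite & $2^{\Theta(n)}$ & \ref{thm:weak}\\[3pt]
HDGs, strict & $\Oh(n^5)$ & $(\frac14+o(1))\,n^2\ln n$ & \ref{thm:HDGupper}, \ref{thm:HDGlower}\\
\bottomrule
\end{tabular}
\end{table}

Two questions about ties remain open. First, Theorem~\ref{thm:weak} determines the exponent only up to a constant factor, and we have not optimized either of its constants. Second, our lower bounds rely on an adversarial choice of deviations. We do not know whether every partition of a single-peaked AHG with ties admits \emph{some} path to stability of polynomial length.

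\end{document}
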